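\documentclass[12pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\ii}{\underline{i}}
\newcommand{\jj}{\underline{j}}
\newcommand{\kk}{\underline{k}}
\newcommand{\mTL}{\mathcal{TL}}
\newcommand{\mTLC}{\mathcal{TLC}}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\gdim}{\operatorname{gdim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{notation}[prop]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\title[A state sum for the Temperley-Lieb categorification]{A State Sum Proof of the Diagrammatic Temperley-Lieb Categorification}
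\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elias showed that a monoidal category of colored planar graphs categorifies the Temperley-Lieb algebra. We give a short proof of this theorem. Only the lowest degree of each morphism space matters, and the one nonvanishing statement required follows from a signed count of labelings by zeros and ones. The same count also recovers the graded dimensions of all morphism spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a category is given by generators and relations, the relations bound its morphism spaces from above. The harder question is usually the opposite one: why do these spaces not collapse? One can answer it by tracking down every consequence of the relations, or by finding an invariant which respects them.

In \cite{El}, Elias introduced a category $\mTLC_1$ of colored planar graphs, a quotient of the diagrammatic Soergel category of \cite{EKh}, and proved that it categorifies the Temperley-Lieb algebra $\mTL$. His proof takes the first route. Certain morphism spaces are cyclic modules over a polynomial ring, and he determines their annihilators. This uses the freeness of morphism spaces in the Soergel category, a case analysis of graphs on a punctured disk, and Bergman's diamond lemma \cite[Sections 3.5, 3.6, 3.8]{El}.

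We take the second route, and need none of these three ingredients. The annihilators can be left unknown, because the theorem depends only on a leading term. For a word $\ii$ in $\{1,\ldots,n\}$, let $U_{\ii}$ be the corresponding object, and let $m(\ii)$ be the number of circles in the closure of the corresponding Temperley-Lieb diagram.

\begin{lemma}\label{mainlemma}
For every word $\ii$,
\[ \gdim \HOM(\one,U_{\ii}) = t^{\,n+1-m(\ii)} + \text{terms of higher degree}. \]
\end{lemma}

From it we deduce \cite[Theorem 1.2]{El}.

\begin{thm}\label{maintheorem}
The graded additive closure $\mTLC_2$ of $\mTLC_1$ is Krull-Schmidt and idempotent-closed, hence equivalent to the graded Karoubi envelope $\mTLC$. The map $u_i\mapsto[U_i]$ is an isomorphism of $\Z[t,t^{-1}]$-algebras from $\mTL$ to the split Grothendieck ring $[\mTLC]$. Up to isomorphism and shift, the indecomposable objects correspond bijectively to crossingless matchings.
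\end{thm}

The lemma comes down to showing that a diagram made only of dots is nonzero. For this we label the regions of a closed diagram by vectors in $\{0,1\}^{n+1}$, give each labeling a weight $0$ or $\pm1$, and add up the weights.

Several steps are adapted from \cite{El}: the direct sum decompositions, the passage to non-repeating words, the count of circles, and the removal of an innermost cycle. We prove each in the form we need. Our contribution is to replace the determination of the annihilators by the state sum. That sum has well-known ancestors. It is modeled on Lee's two-colorings in Khovanov homology \cite{Lee} and on the Robert-Wagner foam evaluation \cite{RW} for $N=2$, and it resembles localization in the Soergel category \cite{EW}. The closest earlier source of nonvanishing is Vaz's functor to disoriented cobordisms over $\mathbb{C}$ \cite{Vaz}, whose faithfulness is sketched in \cite[Section 3.7]{El}. Our argument needs no target category. A different categorification of $\mTL$, by bimodules with a modified tensor product, is due to Gobet \cite{Gob}.

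Section \ref{sec-prelim} contains the definitions. Section \ref{sec-proof} deduces the theorem from the lemma and then proves the lemma. Section \ref{sec-dims}, which the theorem does not depend on, recovers the full dimension formula \cite[Lemma 1.1]{El}. We quote just two results, both classical: the presentation of the Temperley-Lieb diagram monoid and the Krull-Schmidt theorem.

\section{Preliminaries}\label{sec-prelim}

\begin{notation}
Fix $n\geq1$. Elements of $\{1,\ldots,n\}$ are called \emph{letters} or \emph{colors}. Two of them are \emph{adjacent} if they differ by $1$, and \emph{distant} if they differ by more. A word is \emph{non-repeating} if its letters are distinct. Put $[2]=t+t^{-1}$.

Let $\Bbbk$ be any field, of characteristic other than $2$ if $n=1$. This includes all the fields allowed in \cite{El}. Let $R=\Bbbk[f_1,\ldots,f_n]\subset\Bbbk[x_1,\ldots,x_{n+1}]$, where $f_i=x_i-x_{i+1}$ has degree $2$. Let $s_i$ exchange the coordinates $i$ and $i+1$, and set $\partial_i g=(g-s_ig)/f_i$. Then $\partial_if_i=2$, and $\partial_if_j=-1$ for $j$ adjacent to $i$. So for each $i$ some linear $g\in R$ has $\partial_ig=1$.
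\end{notation}

\subsection{The Temperley-Lieb algebra}\label{subsec-tl}

Consider the monoid generated by $u_1,\ldots,u_n$ and a central element $\delta$, subject to
\begin{equation}\label{tlrel}
u_i^2=\delta u_i,\qquad u_iu_j=u_ju_i\ \ (i,j\text{ distant}),\qquad u_iu_ju_i=u_i\ \ (i,j\text{ adjacent}).
\end{equation}
Draw $u_i$ on $n+1$ strands as a cup and a cap at positions $i,i+1$, and draw $\delta$ as a circle. This identifies the monoid with the monoid, under stacking, of crossingless matchings accompanied by a number of circles \cite{Kau,BDP}. The algebra $\mTL$ is obtained by linearizing over $\Z[t,t^{-1}]$ and setting $\delta=[2]$. It has the crossingless matchings as a basis.

Given a word $\ii=i_1\cdots i_d$, draw $u_{i_1}\cdots u_{i_d}$, keeping all circles, and join each top endpoint to the bottom endpoint in the same position. The number of circles in this \emph{closure} is $m(\ii)$.

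\subsection{The diagrammatic category}

We recall the definition from \cite[Section 3.2]{El}.

\begin{defn}
A \emph{diagram} $\Gamma$ consists of a finite graph $\Gamma_i$ embedded in $\R\times[0,1]$ for each color $i$, such that graphs of adjacent colors are disjoint. Edges may form circles, or end at distinct points of the boundary of the strip. Interior vertices are univalent (\emph{dots}) or trivalent. Each $\Gamma_i$ may be isotoped separately, provided that adjacent colors stay disjoint. The \emph{degree} is the number of dots minus the number of trivalent vertices.

A \emph{double dot} is an edge with a dot at each end, and a \emph{boundary dot} is an edge from the boundary to a dot. We write $f_i$ for a small double dot of color $i$, so that any polynomial in $R$ can be placed in a region. To \emph{break} an edge is to delete a short piece of it, leaving two dots.
\end{defn}

\begin{defn}
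The objects $U_{\ii}$ of the monoidal category $\mTLC_1$ are indexed by words, and $\one=U_\emptyset$. The graded vector space $\HOM(U_{\ii},U_{\jj})$ is spanned by the diagrams with bottom boundary $\ii$ and top boundary $\jj$, modulo the following relations. Each is applied in a disk which contains nothing else.
\begin{itemize}
\item[(R1)] \emph{Associativity.} The trees shaped like the letters I and H, joining four given ends of one color, are equal.
\item[(R2)] \emph{Unit.} An edge from a trivalent vertex to a dot may be erased, along with both vertices.
\item[(R3)] \emph{Needle.} An empty loop attached to the end of an edge is zero.
\item[(R4)] \emph{Forcing.} If $g\in R$ is linear and $\mathrm{br}_i$ is a broken line of color $i$, then
\[ g\ot\id_{U_i}=\id_{U_i}\ot s_ig+(\partial_ig)\,\mathrm{br}_i. \]
\item[(R5)] \emph{Switch.} Let $i,j$ be adjacent, and take four ends colored $i,j,i,j$ in cyclic order. Let $S_i$ join the two $i$-ends by a line and terminate each $j$-end in a dot. Define $S_j$ symmetrically. Then $S_i+S_j=0$.
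\end{itemize}
The category $\mTLC_2$ has as objects the finite direct sums of shifts $U_{\ii}\{r\}$, with morphisms of degree zero. Its Karoubi envelope is $\mTLC$.
\end{defn}

In \cite{El}, where $2$ is invertible, (R4) appears as two rules, equivalent to the cases $g=f_i$ and $g=f_{i\pm1}$. The remaining cases are isotopies.

Bending strands gives degree-preserving isomorphisms
\begin{equation}\label{bend}
\HOM(U_{\ii},U_{\jj})\cong\HOM(\one,U_{\ii^*\jj}),\qquad \HOM(\one,U_{\ii\,\jj})\cong\HOM(\one,U_{\jj\,\ii}),
\end{equation}
where $\ii^*$ is the reverse of $\ii$.

\begin{lemma}\label{decomp}
In $\mTLC_2$ we have $U_{ii}\cong U_i\{1\}\oplus U_i\{-1\}$. Moreover $U_{ij}\cong U_{ji}$ for distant $i,j$, and $U_{iji}\cong U_i$ for adjacent $i,j$.
\end{lemma}

\begin{proof}
Let $\mu_g\colon U_{ii}\to U_i$ and $\Delta_g\colon U_i\to U_{ii}$ be trivalent vertices with $g$ placed between the two legs. By (R1) and (R3), $\mu_1\Delta_1=0$. Forcing a linear $g$ out of this bigon gives $\mu_g\Delta_1=\mu_1\Delta_g=(\partial_ig)\,\id$.

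Choose a linear $g$ with $\partial_ig=1$. Then $h=-s_ig$ also has $\partial_ih=1$, so $\mu_1\Delta_g=\mu_h\Delta_1=\id$. Redraw $\Delta_g\mu_1$ as an H and force $g$ through the crossbar. With (R2), this gives $\id=\Delta_g\mu_1+\Delta_1\mu_h$, which is the first decomposition.

For distant colors, the crossing is an isomorphism. For adjacent colors, define $\pi\colon U_{iji}\to U_i$ by ending the $j$-line in a dot and merging the $i$-lines, and let $\iota$ be $\pi$ upside down. Both have degree zero, and $\pi\iota=\mu_{f_j}\Delta_1=-\id$. By (R1), $\iota\pi$ is an H with a $j$-dot on each side of the crossbar. Applying (R5) there, and then (R2), gives $\iota\pi=-\id$.
\end{proof}

\section{The Categorification Theorem}\label{sec-proof}

\subsection{Using the leading term}

An additive category is \emph{Krull-Schmidt} if each object is a finite direct sum of objects with local endomorphism rings. In such a category idempotents split, and these decompositions are unique up to isomorphism and order \cite[Section 4]{Kra}.

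\begin{proof}[Proof of Theorem \ref{maintheorem}, given Lemma \ref{mainlemma}]
For each crossingless matching $a$, choose a word $\ii_a$ whose picture is $a$ with no circles, and put $U_a=U_{\ii_a}$. By Lemma \ref{decomp}, the assignment $u_i\mapsto U_i$, $\delta\mapsto\one\{1\}\oplus\one\{-1\}$ respects \eqref{tlrel} up to isomorphism. Hence every object of $\mTLC_2$ is a finite sum of shifts of objects $U_a$, and there is an algebra map $\mTL\to[\mTLC_2]$ with $a\mapsto[U_a]$.

The closure of $\ii_a^*\,\ii_b$ is formed by gluing the matchings $a$ and $b$ along their corresponding endpoints. Each circle uses at least one of the $n+1$ arcs of $a$. So $m(\ii_a^*\,\ii_b)\leq n+1$. Equality holds exactly when each circle consists of one arc of $a$ and one of $b$, that is, when $a=b$. By \eqref{bend} and Lemma \ref{mainlemma},
\[ \gdim\HOM(U_a,U_b)\in\begin{cases}1+t\,\Z[[t]]&\text{if }a=b,\\ t\,\Z[[t]]&\text{if }a\neq b.\end{cases} \]

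Thus $U_a\{r\}$ has endomorphism ring $\Bbbk$, and $\mTLC_2$ is Krull-Schmidt and idempotent-closed. An isomorphism $U_a\cong U_b\{r\}$ and its inverse give nonzero morphisms of degrees $r$ and $-r$. This forces $r=0$, and then $a=b$. The $[U_a]$ therefore form a $\Z[t,t^{-1}]$-basis of $[\mTLC_2]=[\mTLC]$, and our algebra map takes a basis to a basis.
\end{proof}

\subsection{Reductions}

For a non-repeating word $\kk$ of length $d$, let $\phi_{\kk}\in\HOM(\one,U_{\kk})$ be the diagram consisting of $d$ boundary dots. It has degree $d$.

\begin{prop}\label{span}
If $\kk$ is non-repeating, then $\HOM(\one,U_{\kk})=R\,\phi_{\kk}$.
\end{prop}

\begin{proof}
Suppose that a component of $\Gamma_i$ is a tree with at most one boundary point. We can shrink it, within a thin neighborhood of itself, until it meets no other color. Then (R2) turns it into a double dot or a boundary dot. In the same way we can erase a tree which hangs from a vertex and has only dots as its other ends.

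We show that each diagram $\Gamma$ lies in $R\phi_{\kk}$, by induction on the sum $\beta$ of the first Betti numbers of the $\Gamma_i$. If $\beta=0$, shrinking all the trees leaves a monomial times $\phi_{\kk}$.

If $\beta>0$, consider the embedded circles in the graphs $\Gamma_i$, and choose one, $C\subset\Gamma_i$, whose disk is minimal under inclusion. The colors $i\pm1$ do not meet $C$. By minimality, the colors $i-1,i,i+1$ occur inside $C$ only as closed trees and as trees hanging from $C$. So we may assume that they occur there only as double dots.

Push a finger of $C$ inward until it lies beside one of these double dots. The finger crosses only colors distant from $i$, so this is an isotopy. Now (R4) moves the double dot out of $C$, up to a diagram in which $C$ is broken and $\beta$ is smaller. Repeating this, we may assume that the colors $i-1,i,i+1$ do not occur inside $C$ at all.

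We can then isotope $\Gamma_i$ until the disk of $C$ meets no other color. Use (R1) to collect the edges leaving $C$ into one, or (R2) to create such an edge if there is none. The result contains a needle, so it is zero.
\end{proof}

\subsection{The state sum}

We regard a diagram without boundary points as drawn in $\R^2$, and set $\Gamma_0=\Gamma_{n+1}=\emptyset$. Fix $v\in\{0,1\}^{n+1}$.

\begin{defn}
A \emph{state} $\sigma$ of $\Gamma$ is a tuple of locally constant functions
\[ \sigma_k\colon\ \R^2\setminus(\Gamma_{k-1}\cup\Gamma_k)\longrightarrow\{0,1\},\qquad 1\leq k\leq n+1, \]
with $\sigma_k=v_k$ near infinity. It gives each region of $\Gamma$ a \emph{label} in $\{0,1\}^{n+1}$.

An \emph{$i$-contour} is a boundary circle of a thin regular neighborhood of $\Gamma_i$. It avoids $\Gamma_{i-1}\cup\Gamma_i\cup\Gamma_{i+1}$, so $\sigma_i-\sigma_{i+1}$ has a constant value $0$ or $\pm1$ along it. Define
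\[ w(\sigma)=\prod_{i=1}^n\ \prod_{i\text{-contours }C}(\sigma_i-\sigma_{i+1})(C),\qquad \langle\Gamma\rangle_v=\sum_\sigma w(\sigma). \]
\end{defn}

For example, an $i$-colored double dot has one contour and creates no region, so its value is $f_i(v)$. An empty $i$-colored circle has two contours, and its value is $f_i(v)\sum_{y,z\in\{0,1\}}(y-z)=0$.

\begin{prop}\label{statesum}
The state sum defines a linear map $\langle\ \rangle_v\colon\HOM(\one,\one)\to\Bbbk$, and $\langle g\rangle_v=g(v)$ for $g\in R$.
\end{prop}

\begin{proof}
We begin with three observations.

(a) Adding a double dot $f_i$ to a region with label $p$ leaves the set of states unchanged, and multiplies the weight by $f_i(p)$. Since the empty diagram has one state, of weight $1$, this gives $\langle g\rangle_v=g(v)$.

(b) Let $p,q$ be the labels on the two sides of a piece of $i$-edge. They agree outside the coordinates $i,i+1$. If $w(\sigma)\neq0$, then $f_i(p)$ and $f_i(q)$ are nonzero, so either $q=p$ or $q=s_ip\neq p$.

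(c) Break this edge. The states of the new diagram are the old states with $p=q$. For such a state, either two contours of value $f_i(p)$ have been joined into one, or one has been divided into two. Since $f_i(p)^3=f_i(p)$, in both cases the new weight $w'$ satisfies
\[ w'=f_i(p)\,w,\qquad w=f_i(p)\,w'. \]

Now we check the relations. An allowed isotopy restricts to an isotopy of each $\Gamma_{k-1}\cup\Gamma_k$, and carries states and contours along with it. The moves (R1) and (R2) change the regular neighborhood of $\Gamma_i$ only by an isotopy. None of these affects the sum.

For (R3), the values $y,z$ of $\sigma_i,\sigma_{i+1}$ inside the loop are free. They enter the weight only through one factor $y-z$, and this sums to zero.

For (R4), observations (a)--(c) reduce us to checking that
\[ g(p)-(s_ig)(q)=\begin{cases}(\partial_ig)\,f_i(p)&\text{if }q=p,\\ 0&\text{if }q=s_ip.\end{cases} \]
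The first case is the definition of $\partial_i$, and the second holds because $s_i^2=1$.

For (R5), note that for adjacent $i,j$ and $p\in\{0,1\}^{n+1}$,
\begin{equation}\label{pigeon}
f_i(p)\neq0\ \text{ and }\ f_j(p)\neq0\quad\Longrightarrow\quad f_i(p)+f_j(p)=0,
\end{equation}
since the three coordinates involved must read $010$ or $101$. Take a closed diagram containing $S_i$, and a state of nonzero weight with labels $p,q$ on the two sides of the $i$-line. Each side contains a $j$-dot, so $f_j(p)$ and $f_j(q)$ are nonzero. But $f_j(s_ip)=f_i(p)+f_j(p)=0$ by \eqref{pigeon}. Hence $q=p$.

Let $S$ be the picture in which all four ends terminate in dots, and keep the rest of the diagram fixed. We obtain $S$ by breaking the line in $S_i$, or equally the line in $S_j$. The previous paragraph and (c), applied to both, give
\[ \langle S_i\rangle_v+\langle S_j\rangle_v=\sum_{\text{states }\sigma\text{ of }S}\bigl(f_i(p)+f_j(p)\bigr)\,w(\sigma), \]
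where $p$ is the label at the center of $S$. That region borders both colors, so every term vanishes by \eqref{pigeon}.
\end{proof}

\begin{cor}\label{nonzero}
For every non-repeating word $\kk$, we have $\phi_{\kk}\neq0$.
\end{cor}

\begin{proof}
Closing each boundary point of $\phi_{\kk}$ with a dot gives $\prod_{k\in\kk}f_k$. Its state sum at $v=(0,1,0,1,\ldots)$ is $\pm1$.
\end{proof}

\subsection{Proof of Lemma \ref{mainlemma}}\label{subsec-mainlemma}

Write $H(\ii)=\gdim\HOM(\one,U_{\ii})$. Consider four moves on words: cyclic rotation, commuting two distant letters, $iji\to i$ for adjacent $i,j$, and $ii\to i$. By \eqref{bend}, \eqref{tlrel} and Lemma \ref{decomp}, the first three preserve both $H$ and $m$. The fourth divides $H$ by $[2]$ and lowers $m$ by $1$.

These moves shorten any word with a repeated letter. To see this, read the word cyclically, and define a \emph{gap} of a repeated letter to be the stretch between two consecutive occurrences of it. The smallest repeated letter $i$ has at least two gaps, while $i-1$ occurs at most once, so some gap of $i$ is free of $i-1$. Now take the largest $i$ having such a gap. This gap contains $i+1$ at most once, since otherwise it would contain a gap of $i+1$ free of $i$. Its other letters commute with $i$. So we can create a subword $ii$ or $i(i+1)i$, and shorten it.

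We thus arrive at a non-repeating word $\kk$, of some length $d$, with
\begin{equation}\label{cyc}
H(\ii)=[2]^rH(\kk),\qquad m(\ii)=r+m(\kk)
\end{equation}
for some $r\geq0$. Build the closure of $\kk$ from $n+1$ concentric circles by inserting its letters one at a time. Each letter $k$ joins two different circles, because nothing has yet connected the positions $\leq k$ to the positions $>k$. Hence $m(\kk)=n+1-d$.

By Proposition \ref{span} and Corollary \ref{nonzero}, the lowest term of $H(\kk)$ is $t^d$. So the lowest term of $H(\ii)$ is $t^{d-r}=t^{n+1-m(\ii)}$. This proves Lemma \ref{mainlemma}, and with it Theorem \ref{maintheorem}. \qed

\section{Graded Dimensions}\label{sec-dims}

So far we have used a single vector $v$. Using all of them determines the morphism spaces completely. For $i<j$ put
\[ e_{ij}=x_i+x_{i+1}-x_j-x_{j+1}=f_i+2f_{i+1}+\cdots+2f_{j-1}+f_j. \]

\begin{lemma}\label{erel}
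A diagram is zero if it contains $e_{ij}$ in a region bordered by both an $i$-edge and a $j$-edge.
\end{lemma}

\begin{proof}
By isotopy, we may assume that $e_{ij}$ lies between an $i$-line on the left and a $j$-line on the right. We use induction on $j-i$.

Let $j=i+1$. Closing one end of each color in (R5) with a dot shows that $f_i+f_j$ vanishes beside an $i$-dot and a $j$-dot. By (R2), we can grow such dots from the two lines.

Let $j>i+1$. Since $U_j\cong U_{j(j-1)j}$, we may replace the $j$-line by three lines colored $j,j-1,j$. As $e_{ij}$ is $s_j$-invariant, it slides across the first of them. Write $e_{ij}=e_{i,j-1}+e_{j-1,j}$. The second term vanishes by the base case. The first vanishes by induction, once we push part of the $i$-line across the distant $j$-line.
\end{proof}

Fix a non-repeating word $\kk$ with set of letters $K$. For $K\subseteq J\subseteq\{1,\ldots,n\}$, put $\phi^J=\bigl(\prod_{j\in J\setminus K}f_j\bigr)\phi_{\kk}$.

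\begin{prop}\label{basis}
The elements $f_{\min J}^{\,r}\,\phi^J$, for nonempty $J\supseteq K$ and $r\geq0$, together with the empty diagram $\phi^\emptyset$ if $K=\emptyset$, form a basis of $\HOM(\one,U_{\kk})$.
\end{prop}

\begin{proof}
The diagram $\phi^J$ has only one region, so $e_{ij}\phi^J=0$ for $i<j$ in $J$. If $i<j$ are consecutive elements of $J$, then $e_{ij}\equiv f_i+f_j$ modulo the $f_l$ with $l\notin J$. Therefore
\[ R\phi^J=\Bbbk[f_{\min J}]\,\phi^J+\sum_{l\notin J}R\phi^{J\cup\{l\}}, \]
where the first summand means $\Bbbk\phi^\emptyset$ if $J=\emptyset$. Descending induction on $J$ and Proposition \ref{span} show that our elements span.

A homogeneous linear relation among them involves each $J$ at most once. Suppose it is nontrivial, and take $J$ minimal under inclusion among the sets with nonzero coefficient. Choose $v\in\{0,1\}^{n+1}$ with $f_j(v)\neq0$ exactly for $j\in J$. Close all boundary points with dots and apply $\langle\ \rangle_v$. The element indexed by $J'$ gives zero unless $J'\subseteq J$, and the element indexed by $J$ gives $\pm1$. So the coefficient of $J$ is zero, a contradiction.
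\end{proof}

\begin{cor}
For every nonempty word $\ii$,
\[ \gdim\HOM(\one,U_{\ii})=\frac{t^n[2]^{m(\ii)-1}}{1-t^2},\qquad\text{while}\qquad\gdim\HOM(\one,\one)=\frac{t^n[2]^n-t^2}{1-t^2}. \]
\end{cor}

\begin{proof}
If $|K|=d>0$, the basis has graded size $t^d(1+t^2)^{n-d}/(1-t^2)$. The first formula follows from \eqref{cyc}, since the moves keep a word nonempty. If $K=\emptyset$, the graded size is $1+\bigl((1+t^2)^n-1\bigr)/(1-t^2)$.
\end{proof}

These are the values of the trace $\varepsilon_{\rm cat}$ in \cite[Lemma 1.1]{El}.

\begin{remark}
The proof of Proposition \ref{basis} also gives both descriptions of the annihilator of $\phi_{\kk}$ found in \cite{El}. The spanning argument shows that it is generated by the polynomials $e_{ij}\prod_{l\in\{i,j\}\setminus K}f_l$. The independence argument shows that a homogeneous polynomial lies in it exactly when it vanishes at each $v\in\{0,1\}^{n+1}$ with $f_k(v)\neq0$ for all $k\in K$. Modulo constant vectors, the nonconstant $v$ span the Weyl lines of \cite[Section 3.7]{El}; compare \cite[Section 1.1]{Gob}.
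\end{remark}

\end{document}
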